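# The Almeida–Klíma Calculus for Pseudoidentities Is Incomplete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida and Klíma introduced a calculus for deriving pseudoidentities and conjectured that it is complete. Equivalently, closed fully invariant congruences on finitely generated free profinite monoids should have profinite quotients. We refute this for monoids and for semigroups. Using rankers to isolate a profinite exponent, we show that every compact metrizable space embeds in such a quotient, already over $\mathbf{DAb}$. A second counterexample consists of a single identity of $\omega$-terms. For a pseudovariety $\mathbf C$ of completely simple semigroups, the calculus turns out to be complete for all bases of all subpseudovarieties of $\mathbf{DC}$ exactly when $\mathbf C$ consists of groups of bounded exponent.

*Keywords.* Profinite semigroup, pseudoidentity, completeness, fully invariant congruence, ranker

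*MSC.* 20M07, 08B05, 22A15

## 1 Introduction

Birkhoff's theory of varieties [6] has two halves. The first says that the classes closed under products, subalgebras and homomorphic images are those defined by identities. The second says that every consequence of a set of identities can be derived from it by substitution, replacement inside a context and transitivity. For finite monoids, the first half survives: by Reiterman's theorem [9], the *pseudovarieties* are the classes defined by *pseudoidentities*, which are formal equalities between elements of free profinite monoids. The second half is more delicate. It is undecidable whether an identity holds in all finite semigroups satisfying finitely many given identities [1]. Since counterexamples can be enumerated, no effective calculus with finite proofs derives exactly these consequences.

Almeida and Klíma [3] added an infinitary rule to those of Birkhoff: a limit of derived pseudoidentities is derived. This rule and transitivity may alternate transfinitely often. They proved that the resulting calculus is complete when the hypotheses define a locally finite variety or a pseudovariety of groups, of completely simple semigroups or of commutative monoids. They obtained many further cases from reducibility results and conjectured that the calculus is always complete. In algebraic terms, the conjecture says that a closed fully invariant congruence on a finitely generated relatively free profinite algebra has a profinite quotient. Later, they refuted it for unary algebras and showed that closed congruences on relatively free profinite semigroups need not have profinite quotients [4]. To our knowledge, the conjecture itself, which requires full invariance, has remained open for semigroups and monoids.

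The classical way to obtain a quotient that is not profinite is to glue a Cantor set into an interval (see [4, 10]). The difficulty is that the gluing has to withstand all multiplications and substitutions. For example, the powers $x^{\omega+g}$ with $g\in\hat{\mathbb Z}$ form a Cantor set. However, multiplication translates any identification between them, and the quotient is again a profinite group.

We get around this with an idea of Almeida, Kufleitner and Wächter [5]. They describe the pseudovariety $\mathbf{DAb}$, whose members have Abelian groups as regular $\mathcal D$-classes, by cutting words at the positions visited by *rankers* [11, 12] and counting letters modulo $m$ on the pieces. In the limit, this yields a normal form for pseudowords in which every infinite block carries its own profinite exponents. Our starting point is that an exponent lying between two ranker positions cannot be translated by multiplying from the outside. A short rigid factor, in the tradition of Perkins' Rees quotients [8], protects it from substitutions as well.

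In this paper, we use such an exponent to copy an arbitrary relation on a Cantor set into the calculus (Proposition 3.2). This refutes the conjecture inside $\mathbf{DAb}$ (Theorem 3.3) and shows that no countable ordinal bounds the length of proofs (Corollary 3.5). Recording a prefix instead of a count between the ranker positions gives a counterexample with one hypothesis and one conclusion, both identities of $\omega$-terms (Theorem 4.3). Finally, we determine where the failure begins among the pseudovarieties $\mathbf{DC}$ (Theorem 5.4). We also use the normal form from [5] to show that the calculus is complete for every basis of $\mathbf{DAb}$ itself (Theorem 5.5).

## 2 Preliminaries

**Pseudowords and Pseudoidentities.** We refer to [2, 10] for background. Alphabets are finite. The free profinite monoid over $A$ is $\hat A^*$, its elements are *pseudowords*, and $\operatorname{alph}\alpha$ is the set of letters occurring in $\alpha$. We write $x^\omega$ for the idempotent in the closed subsemigroup generated by $x$. For $g\in\hat{\mathbb Z}$, we write $x^{\omega+g}$ for the $g$-th power of $x^\omega x$ in the procyclic group that it generates. An *$\omega$-term* is built from letters by products and $\omega$-powers, and *$(\omega-1)$-terms* are defined likewise.

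Let $\mathbf C$ be a pseudovariety of completely simple semigroups, for instance of groups. Then $\mathbf{DC}$ consists of the finite monoids whose regular $\mathcal D$-classes are subsemigroups belonging to $\mathbf C$. Left zero semigroups yield the pseudovariety $\mathbf R$ of $\mathcal R$-trivial monoids, which is defined by $(uv)^\omega u=(uv)^\omega$. Right zero semigroups yield its dual $\mathbf L$.

**Topology.** Compact spaces are Hausdorff. We use the following standard facts (see [7] for the first three).

- A non-empty compact metrizable zero-dimensional space without isolated points is homeomorphic to the Cantor set.
- Every non-empty compact metrizable space is a continuous image of the Cantor set.
- Every countable compact metrizable space embeds in the Cantor set.
- Points in different components of a compact space are separated by a clopen set, and a countable compact space is totally disconnected.

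For a reflexive and symmetric relation $R$ on a space, let $R^{(0)}=R$. Let $R^{(\xi+1)}$ be the topological closure of the transitive closure of $R^{(\xi)}$, and take unions at limit ordinals. The sequence stabilizes at the least closed equivalence relation containing $R$.

**Fact 2.1.** *Let $R$ and $S$ be reflexive and symmetric relations on two spaces. A continuous map that sends $R$ into $S$ sends $R^{(\xi)}$ into $S^{(\xi)}$ for every ordinal $\xi$.*

*Proof.* The property is preserved by transitive closures, topological closures and unions. ∎

**The Calculus.** Let $E$ be a set of pseudoidentities and $A$ an alphabet. Let $E_A$ be the least reflexive and symmetric relation on $\hat A^*$ containing all pairs
$$(\ell\,\sigma(\alpha)\,r,\ \ell\,\sigma(\beta)\,r).$$
Here $\alpha=\beta$ is in $E$, the map $\sigma$ is a continuous homomorphism into $\hat A^*$, and $\ell,r\in\hat A^*$. A pseudoidentity over $A$ is *provable from $E$ at stage $\xi$* if it belongs to $E_A^{(\xi)}$, and *provable* if this holds for some $\xi$. Up to the numbering of the stages, this is the calculus from [3].

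A *consequence* of $E$ is a pseudoidentity that holds in every finite monoid satisfying $E$. We call $E$ *complete* if all its consequences are provable from it (*h-strong* in [3]). A pseudovariety is *strong* if every set of pseudoidentities defining it is complete. The conjecture states that every $E$ is complete.

Multiplications by fixed elements and continuous endomorphisms preserve $E_A$. By Fact 2.1, provability is therefore a closed fully invariant congruence on $\hat A^*$. Its quotient $Q_A(E)$ is a compact monoid, and we write $[\alpha]$ for the class of $\alpha$.

The next fact is our tool for showing that something is not provable.

**Fact 2.2.** *Let $T$ be a profinite monoid, $f\colon T\to X$ a continuous map and $S$ a reflexive and symmetric relation on $X$. Suppose that*
$$\bigl(f(\ell\,\sigma(\alpha)\,r),\ f(\ell\,\sigma(\beta)\,r)\bigr)\in S$$
*for all $\alpha=\beta$ in $E$, all continuous homomorphisms $\sigma$ into $T$ and all $\ell,r\in T$. If $\gamma=\delta$ is provable from $E$ at stage $\xi$, then $(f\tau(\gamma),f\tau(\delta))\in S^{(\xi)}$ for every continuous homomorphism $\tau$ into $T$.*

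*Proof.* The map $f\tau$ sends $E_A$ into $S$, so Fact 2.1 applies. ∎

Taking $T$ finite, $f$ the identity map and $S$ the diagonal shows that everything provable is a consequence. The following two facts are routine, but we include their proofs.

**Fact 2.3.** *A finite continuous homomorphic image of a closed submonoid of $Q_A(E)$ satisfies $E$. A finite continuous homomorphic image of a closed subsemigroup is a subsemigroup of a finite monoid satisfying $E$.*

*Proof.* An assignment of variables into the finite image lifts to the preimage of the submonoid in $\hat A^*$. This preimage is a closed submonoid, so it contains the resulting instances $\sigma(\alpha)$ and $\sigma(\beta)$ of any $\alpha=\beta$ in $E$. These instances are equal in $Q_A(E)$, hence in the image. If a closed subsemigroup does not contain $1$, we adjoin $1$ to it and a new identity to its image. ∎

**Fact 2.4.** *A pseudoidentity $\alpha=\beta$ over $A$ is a consequence of $E$ if and only if $[\alpha]$ and $[\beta]$ lie in the same connected component of $Q_A(E)$.*

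*Proof.* A continuous homomorphism from $\hat A^*$ to a finite monoid satisfying $E$ factors continuously through $Q_A(E)$. It is therefore constant on components.

Conversely, suppose that a clopen set separates $[\alpha]$ from $[\beta]$. Its preimage in $\hat A^*$ is clopen and is a union of provability classes. Its syntactic monoid is thus a finite continuous image of $Q_A(E)$ separating $\alpha$ from $\beta$. This monoid satisfies $E$ by Fact 2.3. ∎

**Rankers and Marked Monoids.** The ranker $X_c^k$ repeats the instruction "move to the next $c$" $k$ times, starting to the left of a word. We want to record what lies between the positions that it visits. For a monoid $N$, let
$$N[k]=\{0\}\cup N\cup N^2\cup\dots\cup N^{k+1}.$$
A tuple $(n_0,\dots,n_i)$ has *weight* $i$. The element $0$ is a zero, and
$$(n_0,\dots,n_i)(m_0,\dots,m_j)=(n_0,\dots,n_{i-1},\,n_im_0,\,m_1,\dots,m_j)$$
if $i+j\le k$. All other products are $0$. This is a Rees quotient of the free product of $N$ with the free monoid on $c=(1,1)$.

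A homomorphism $A^*\to N$ extends to $(A\cup\{c\})^*\to N[k]$. The image of a word with at most $k$ occurrences of $c$ lists the images of the factors cut out by $X_c^k$. For monogenic $N$, these are threshold and modular counts of the kind used in [5].

If $N$ is an inverse limit of finite monoids $N_i$, then $N[k]$ is the inverse limit of the $N_i[k]$. As a space, it is the disjoint union displayed above.

**Fact 2.5.** *Let $N$ be profinite. Then $t^\omega=0$ for all $t\in N[k]\setminus N$. If $N$ is finite, the regular $\mathcal D$-classes of $N[k]$ are those of $N$ together with $\{0\}$.*

*Proof.* Weights add in non-zero products. Hence $t^{k+1}=0$ for $t\notin N$, every non-zero idempotent lies in $N$, and all factors of an element of $N$ lie in $N$. ∎

**Semigroups.** The calculus for semigroups uses the free profinite semigroups $\hat A^+$ and allows the contexts $\ell$ and $r$ to be empty. Facts 2.1 to 2.4 hold for it with the same proofs. Every proof in the calculus for semigroups is also one in the calculus for monoids.

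## 3 A Counterexample inside $\mathbf{DAb}$

Throughout this section, $\mathbf H$ is a pseudovariety of groups of unbounded exponent. The main example is $\mathbf H=\mathbf{Ab}$.

The numbers $m$ with $\mathbb Z/m\mathbb Z\in\mathbf H$ form an infinite set closed under divisors and least common multiples. Taking inverse limits over this set, we let
$$G=\varprojlim\mathbb Z/m\mathbb Z\qquad\text{and}\qquad N=\varprojlim\,\langle a\mid a^2=a^{2+m}\rangle .$$
The infinite procyclic group $G$ is a Cantor set, and the natural projection $\pi\colon\hat{\mathbb Z}\to G$ is an open surjection. The commutative monoid $N$ consists of two isolated points $1$ and $a$ and an ideal isomorphic to $G$. There is a continuous homomorphism $\lambda\colon N\to G$ with $\lambda(a^{\omega+g})=\pi(g)$.

By Fact 2.5, $T=N[3]$ is an inverse limit of monoids in $\mathbf{DH}$. Let $\bot$ be a new isolated point, and define the continuous map $f\colon T\to G\cup\{\bot\}$ by
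$$f(n_0,a,n_2,n_3)=\lambda(n_2)$$
and $f(t)=\bot$ for all other $t$. Thus, $f$ checks that there is exactly one letter between the first two positions of the ranker $X_c^3$, and then counts the letters between the last two.

For $g\in\hat{\mathbb Z}$, we define
$$\alpha_g=z\,x\,z\,x^{\omega+g}\,z\,x^{\omega-g}.$$
The factor $zxz$ will control the substitution. The last factor cancels $g$ whenever the image of $z$ contains no $c$.

**Lemma 3.1.** *For every continuous homomorphism $\sigma$ into $T$ and all $\ell,r\in T$, the map $g\mapsto f(\ell\,\sigma(\alpha_g)\,r)$ is constant or equal to $\pi$.*

*Proof.* If $\sigma(x)\notin N$, then $\sigma(\alpha_g)=0$ for all $g$ by Fact 2.5. If $\sigma(x)=1$, then $\sigma(\alpha_g)=\sigma(z)^3$. So assume $\sigma(x)\in N\setminus\{1\}$. If also $\sigma(z)\in N$, commutativity gives $\sigma(\alpha_g)=\sigma(z^3x^{\omega+1})$. The map is constant in all these cases.

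Now let $\sigma(z)\notin N$. Since $z$ occurs three times, the product $\ell\,\sigma(\alpha_g)\,r$ is $0$ for all $g$ unless $\sigma(z)=(z_0,z_1)$ has weight one and $\ell,r\in N$. In that case, it equals
$$\bigl(\ell z_0,\ \ z_1\sigma(x)z_0,\ \ z_1\sigma(x)^{\omega+g}z_0,\ \ z_1\sigma(x)^{\omega-g}r\bigr).$$
The second entry does not depend on $g$. If it differs from $a$, the map is constantly $\bot$. If it equals $a$, then $\sigma(x)\neq1$ forces $\sigma(x)=a$ and $z_0=z_1=1$. The value of $f$ is then $\lambda(a^{\omega+g})=\pi(g)$. ∎

For a reflexive and symmetric relation $R$ on $G$, let $E(R)$ consist of all pseudoidentities valid in $\mathbf{DH}$ together with
$$\alpha_g=\alpha_h\qquad\text{for all }g,h\in\hat{\mathbb Z}\text{ with }(\pi(g),\pi(h))\in R.$$
This set defines a subpseudovariety of $\mathbf{DH}$. On the pseudowords $\alpha_g$, the calculus does exactly what the iterated closure does to $R$.

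**Proposition 3.2.** *The pseudoidentity $\alpha_g=\alpha_h$ is provable from $E(R)$ at stage $\xi$ if and only if $(\pi(g),\pi(h))\in R^{(\xi)}$.*

*Proof.* Let $S=R\cup\{(\bot,\bot)\}$, so that $S^{(\xi)}=R^{(\xi)}\cup\{(\bot,\bot)\}$. The hypothesis of Fact 2.2 holds for the pseudoidentities of $\mathbf{DH}$ because $T$ satisfies them. It holds for the other members of $E(R)$ by Lemma 3.1. The homomorphism $\tau$ with $\tau(x)=a$ and $\tau(z)=c$ satisfies $f\tau(\alpha_g)=\pi(g)$. This gives the direction from left to right.

For the converse, let $\tilde R$ be the preimage of $R$ under $\pi\times\pi$. Since $\pi$ is an open continuous surjection, taking preimages commutes with transitive closure and with topological closure. Hence $\tilde R^{(\xi)}$ is the preimage of $R^{(\xi)}$. The continuous map $g\mapsto\alpha_g$ sends $\tilde R$ into $E(R)_{\{x,z\}}$, and we conclude by Fact 2.1. ∎

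**Theorem 3.3.** *Let $\mathbf H$ be a pseudovariety of groups of unbounded exponent. For every non-empty compact metrizable space $X$, there is a set $E$ defining a subpseudovariety of $\mathbf{DH}$ such that $X$ embeds in $Q_{\{x,z\}}(E)$. If $X$ is connected and has more than one point, then $E$ is not complete and $Q_{\{x,z\}}(E)$ is not profinite.*

*Proof.* Choose a continuous surjection $\theta\colon G\to X$, and let $R$ be its kernel and $E=E(R)$. Since $R$ is a closed equivalence, $R^{(\xi)}=R$ for all $\xi$. By Proposition 3.2, the continuous maps $g\mapsto[\alpha_g]$ and $\theta\pi$ on the compact space $\hat{\mathbb Z}$ have the same fibres. Their images are therefore homeomorphic.

If $X$ is connected, every $\alpha_g=\alpha_h$ is a consequence of $E$ by Fact 2.4. It is not provable when $\theta\pi(g)\ne\theta\pi(h)$. ∎

**Example 3.4.** For $\mathbf H=\mathbf{Ab}$, we can write down such a counterexample with $(\omega-1)$-terms. Every $g\in\hat{\mathbb Z}$ has a unique expansion $\sum_{i\ge1}d_i\,i!$ with $0\le d_i\le i$. The map
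$$\theta(g)=\sum_{i\ge1}\frac{d_i}{(i+1)!}$$
is a continuous surjection onto $[0,1]$ with $\theta(0)=0$ and $\theta(-1)=1$. The only distinct digit sequences that it identifies are
$$(d_1,\dots,d_k,0,0,\dots)\quad\text{and}\quad(d_1,\dots,d_{k-1},d_k-1,k+1,k+2,\dots)$$
with $d_k\ge1$. As $\sum_{i>k}i\cdot i!=-(k+1)!$ in $\hat{\mathbb Z}$, the corresponding pseudoidentities are
$$\alpha_n=\alpha_{\,n-k!-(k+1)!}\qquad\text{for }k\ge1\text{ and }k!\le n<(k+1)!.$$
In a finite monoid satisfying them, the value of $\alpha_g$ under a fixed assignment is a continuous function of $\theta(g)\in[0,1]$, hence constant. So they have the consequence $\alpha_0=\alpha_{-1}$. By Proposition 3.2, this consequence is not provable from them, even with the help of all pseudoidentities of $\mathbf{DAb}$.

Proposition 3.2 also shows that the transfinite stages are needed.

**Corollary 3.5.** *For every countable ordinal $\xi$, some pseudoidentity is provable from some set $E$ but is not provable from it at stage $\xi$.*

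*Proof.* In this proof, $\omega$ is the first infinite ordinal. Embed the ordinal interval $Y=[0,\omega^{\xi+1}]$ in $G$. Let $R$ be the least reflexive and symmetric relation on $G$ containing the pairs $(\eta,\eta+1)$ from $Y$. A closed equivalence class that contains $0$ and is closed under successors contains $Y$. Hence $(0,\omega^{\xi+1})$ belongs to some $R^{(\zeta)}$.

Let $D_\zeta$ consist of the diagonal of $G$ and the pairs $(\eta,\eta')\in Y^2$ with $\eta'\le\eta+\omega^\zeta$ and $\eta\le\eta'+\omega^\zeta$. This relation is closed, because a convergent sequence of ordinals is eventually bounded by its limit. Its transitive closure is contained in $D_{\zeta+1}$. By induction, $R^{(\zeta)}\subseteq D_\zeta$ for all $\zeta$. Thus $(0,\omega^{\xi+1})\notin R^{(\xi)}$, and Proposition 3.2 applies. ∎

**Semigroups.** The pseudowords $\alpha_g$ are non-empty, and $T$ satisfies all pseudoidentities of the semigroup version of $\mathbf{DH}$. Moreover, Lemma 3.1 covers all assignments of $x$ and $z$ in $T$. So the results of this section hold for semigroups with the same proofs.

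## 4 A Counterexample with a Single Identity

The sets of hypotheses above are infinite. To obtain a finite one, we record the prefix of the factor between two ranker positions and read it as a binary expansion. A single variable can then stand for the common prefix of the two expansions of a dyadic number.

Let $x,y,z,p,s,t,u,v$ be variables. For a term $w$, we abbreviate
$$\langle w\rangle=(xypst)^\omega\,z\,w\,z\,x\,z\,y\,z\qquad\text{and}\qquad\Delta(w)=(xy)^\omega\,z\,w\,z\,x\,z\,y\,z\,(xy)^\omega .$$
Our hypothesis is
$$\langle p\,x\,y^\omega s\rangle\,(uv)^\omega u=\langle p\,y\,x^\omega t\rangle\,(uv)^\omega, \tag{$*$}$$
and our conclusion is
$$\Delta(x^2y\,x^\omega)=\Delta(x^2y^\omega). \tag{$**$}$$

**Proposition 4.1.** *Every finite semigroup satisfying $(*)$ is $\mathcal R$-trivial and satisfies $(**)$.*

*Proof.* Let $S$ be such a semigroup. Substituting $(uv)^\omega$ for $x,y,z,p,s,t$ in $(*)$ gives $(uv)^\omega u=(uv)^\omega$. So $S$ is $\mathcal R$-trivial and, in particular, satisfies $x^\omega x=x^\omega$.

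Fix values for $x,y,z$ in $S$. Let $S_0$ be the subsemigroup generated by $x$ and $y$, and let $e=(xy)^\omega$. We have $ex=e$ and $ey=exy=e$, so $eS_0=\{e\}$. Putting $u=v=e$ in $(*)$ and multiplying by $e$ on the left yields
$$\Delta(p\,x\,y^\omega s)=\Delta(p\,y\,x^\omega t)\qquad\text{for all }p,s,t\in S_0. \tag{$\dagger$}$$
In particular, the left-hand side does not depend on $s$, and the right-hand side does not depend on $t$.

Let $n=|S|$, and let $h$ be the word $xxy$. We claim that, for every word $w=w_1\cdots w_n$ over the letters $x$ and $y$, the value $\Delta(hws)$ does not depend on $s\in S_0$.

The $n+1$ elements $hw_1\cdots w_i$ with $0\le i\le n$ form a descending chain for the $\mathcal R$-order. As $S$ is $\mathcal R$-trivial, two consecutive ones coincide. Thus $md=m$ in $S$ for some $m=hw_1\cdots w_i$ and $d=w_{i+1}$, which implies $m=md^\omega$. Let $d'$ be the letter other than $d$. By the choice of $h$, the letter $d'$ occurs in the word $m$ after the first position. Cutting at its last occurrence gives $m=p\,d'd^{\,j}$ with $p\in S_0$ and $j\ge0$. Hence, in $S$,
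$$hws=p\,d'd^{\,\omega}\,(w_{i+1}\cdots w_n\,s),$$
and the claim follows from $(\dagger)$.

Write $\delta(w)$ for this common value. Two words of length $n$ that are consecutive in the lexicographic order have the form $q\,x\,y^j$ and $q\,y\,x^j$, where $q$ may be empty. By the claim and $(\dagger)$,
$$\delta(q\,x\,y^j)=\Delta(hq\,x\,y^\omega y)=\Delta(hq\,y\,x^\omega x)=\delta(q\,y\,x^j).$$
Therefore $\delta$ is constant, and
$$\Delta(hx^\omega)=\delta(x^n)=\delta(y^n)=\Delta(hy^\omega).$$
This is $(**)$. ∎

To show that $(**)$ is not provable, let $P$ be the monoid of finite and right-infinite words over $\{a,b\}$ under concatenation, where the infinite words are left zeros. It is profinite, being the inverse limit of the monoids obtained by truncating words after $n$ letters. Finite words are isolated in $P$, and $w^\omega$ is an infinite word whenever $w$ is non-empty.

Let $\operatorname{val}(w)$ be the sum of $2^{-i}$ over all positions $i$ at which $w$ has the letter $b$. This defines a continuous map $P\to[0,1]$. For the rest of the section, let $T=P[4]$, and define the continuous map $f\colon T\to[0,1]\cup\{\bot\}$ by
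$$f(n_0,n_1,a,b,n_4)=\operatorname{val}(n_1)$$
and by the value $\bot$ on all other elements.

**Proposition 4.2.** *The pseudoidentity $(**)$ is not provable from $(*)$.*

*Proof.* We verify the hypothesis of Fact 2.2 with the diagonal as the relation. Let $\sigma$ be a continuous homomorphism into $T$, and let $\ell,r\in T$.

First, $\sigma((uv)^\omega u)=\sigma((uv)^\omega)$. Indeed, both are $0$ if $\sigma(uv)\notin P$, both are $1$ if $\sigma(uv)=1$, and otherwise both are the same infinite word. We absorb this element into $r$. It remains to show that $f(\ell\,\sigma(\langle w\rangle)\,r)$ is the same for $w=pxy^\omega s$ and $w=pyx^\omega t$.

If one of $x,y,p,s,t$ is mapped outside $P$, then $\sigma(\langle w\rangle)=0$ for both choices of $w$. If all five are mapped to $1$, then $\sigma(\langle w\rangle)=\sigma(z)^4$ for both. We may therefore assume that all five are mapped into $P$ and that $e=\sigma(xypst)^\omega$ is an infinite word. If $\sigma(z)\in P$, then $\sigma(\langle w\rangle)=e$ for both.

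So let $\sigma(z)\notin P$. Since $z$ occurs four times, both products are $0$ unless $\sigma(z)=(z_0,z_1)$ has weight one and $\ell,r\in P$. In that case,
$$\ell\,\sigma(\langle w\rangle)\,r=\bigl(\ell ez_0,\ \ z_1\sigma(w)z_0,\ \ z_1\sigma(x)z_0,\ \ z_1\sigma(y)z_0,\ \ z_1r\bigr).$$
The third and fourth entries do not depend on $w$. Both values of $f$ are thus $\bot$ unless these entries are $a$ and $b$. Since $a$ and $b$ have no common non-empty prefix or suffix, this forces $z_0=z_1=1$, $\sigma(x)=a$ and $\sigma(y)=b$. The second entries are then
$$\sigma(p)\,a\,bbb\cdots\qquad\text{and}\qquad\sigma(p)\,b\,aaa\cdots.$$
They are equal if $\sigma(p)$ is infinite. Otherwise, they are the two binary expansions of one number. In either case, the values of $f$ agree.

By Fact 2.2, the map $f\tau$ identifies the two sides of every provable pseudoidentity, for every $\tau$. However, for $\tau(x)=a$, $\tau(y)=b$ and $\tau(z)=c$, it sends the two sides of $(**)$ to
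$$\operatorname{val}(aab\,aaa\cdots)=\tfrac18\qquad\text{and}\qquad\operatorname{val}(aa\,bbb\cdots)=\tfrac14.$$
Hence $(**)$ is not provable. ∎

Proposition 4.1 was proved for semigroups, and Proposition 4.2 for the more permissive calculus for monoids. Together, they settle both cases.

**Theorem 4.3.** *Both for monoids and for semigroups, the identity of $\omega$-terms $(**)$ is a consequence of the identity of $\omega$-terms $(*)$ but is not provable from it. In particular, $(*)$ defines a subpseudovariety of $\mathbf R$ that is not strong.*

## 5 Where the Calculus Is Complete

We now show that the two constructions account for every failure among the pseudovarieties $\mathbf{DC}$. The first lemma is a variant of the factorization into regular elements due to Almeida and Azevedo (see [2, Section 8.1]). We need it in $\hat A^*$ itself.

**Lemma 5.1.** *Every pseudoword is a finite product of letters and of pseudowords $p\,q^\omega r$ with $q\neq1$ and $\operatorname{alph}(pr)\subseteq\operatorname{alph}q$.*

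*Proof.* We use induction on the size of $B=\operatorname{alph}\alpha$, the case $B=\emptyset$ being trivial. Let $L_k$ be the set of products of $k$ words that each have alphabet $B$.

Suppose that $\alpha$ is not in the closure of some $L_k$. Then it is a limit of words from $B^*\setminus L_k$. By repeatedly cutting off the shortest prefix with alphabet $B$, we write each of these words as $w_1b_1\cdots w_jb_jw_{j+1}$ with $j<k$, $b_i\in B$ and $\operatorname{alph}w_i\subsetneq B$. By compactness, $\alpha$ has a factorization of the same form with pseudowords $w_i$. Induction applies to these.

Now suppose that $\alpha$ is in the closure of every $L_k$. Let $\varphi$ be a continuous homomorphism to a finite monoid $M$. Choose a word $w_1\cdots w_{|M|}$ with $\operatorname{alph}w_i=B$ that has the same image as $\alpha$. Two of the $|M|+1$ prefixes $w_1\cdots w_i$ have the same image. This gives $\varphi(\alpha)=\varphi(pq^\omega r)$ for some $p,q,r\in B^*$ with $\operatorname{alph}q=B$. The set of all $pq^\omega r$ with $p,q,r\in\hat B^*$ and $\operatorname{alph}q=B$ is compact. As $\varphi$ was arbitrary, this set contains $\alpha$. ∎

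For the next two statements, let $\mathbf H$ be any pseudovariety of groups, let $E$ define a subpseudovariety of $\mathbf{DH}$, and let $Q=Q_A(E)$. We do not know beforehand that $Q$ is profinite, so we argue by excluding finite divisors (compare [3]). Recall that compact semigroups are stable. In particular, $x^2\mathrel{\mathcal J}x$ implies that the $\mathcal H$-class of $x$ is a group.

**Lemma 5.2.** *If $x,y\in Q$ satisfy $xyx=x$ and $yxy=y$, then $xy=yx$.*

*Proof.* By Fact 2.3, two $\mathcal D$-equivalent idempotents coincide in any finite continuous image of a closed subsemigroup of $Q$.

Let $S$ be the closed subsemigroup generated by $x$ and $y$, and let $I$ be the ideal of $S$ generated by $x^2$ and $y^2$. This ideal is compact, and $S=\{x,y,xy,yx\}\cup I$. The four listed elements are $\mathcal D$-equivalent in $S$.

If none of them is in $I$, the Rees quotient $S/I$ is a finite continuous image of $S$. The idempotents $xy$ and $yx$ coincide in it, and hence in $S$.

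Otherwise, $x^2\mathrel{\mathcal J}x$ or $y^2\mathrel{\mathcal J}y$ holds in $S$, and by symmetry we may assume the former. Let $e$ be the idempotent in the $\mathcal H$-class of $x$. Then $xy\mathrel{\mathcal R}e\mathrel{\mathcal L}yx$. So $\{xy,e\}$ is a right zero semigroup and $\{e,yx\}$ is a left zero semigroup. Both must be trivial. ∎

**Proposition 5.3.** *Let $\emptyset\ne B\subseteq A$. All pseudowords $q^\omega$ with $\operatorname{alph}q=B$ have the same class $e_B\in Q$. This class commutes with $[\gamma]$ for every $\gamma\in\hat B^*$. The map $\gamma\mapsto e_B[\gamma]$ is a continuous homomorphism from $\hat B^*$ onto a pro-$\mathbf H$ group $G_B$. Every element of $Q$ is a finite product of letters and elements of the groups $G_B$.*

*Proof.* Let $e=[q^\omega]$ with $\operatorname{alph}q=B$, and let $m=[b]$ for some $b\in B$. Then $e=pmr$ for some $p,r\in Q$. We apply Lemma 5.2 to the pair $(ep,\,mre)$ and to the pair $(epm,\,re)$. With $n=rep$, this gives $mn=e=nm$. Hence $m$ and $n$ commute with $e$, and $em$ is a unit of the compact monoid $eQe$.

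The $\gamma\in\hat B^*$ for which $[\gamma]$ commutes with $e$ and $e[\gamma]$ is a unit of $eQe$ form a closed submonoid. It contains $B$ and is therefore all of $\hat B^*$. So $\gamma\mapsto e[\gamma]$ is a continuous homomorphism into the group of units of $eQe$.

If $e'=[q'^{\,\omega}]$ with $\operatorname{alph}q'=B$, then $ee'=e'e$ is an idempotent of this group and thus equals $e$. By symmetry, it also equals $e'$. So $e_B$ is well defined.

Let $\kappa$ be an idempotent in the minimal ideal of $\hat B^*$. Then $\kappa\hat B^*\kappa$ is a profinite group, and it has the same image $G_B$ as $\hat B^*$. Hence $G_B$ is a profinite group. Its finite continuous quotients belong to $\mathbf H$ by Fact 2.3.

Finally, $[pq^\omega r]=e_B[pr]$ whenever $\operatorname{alph}(pr)\subseteq\operatorname{alph}q=B$. The last assertion thus follows from Lemma 5.1. ∎

**Theorem 5.4.** *Let $\mathbf C$ be a pseudovariety of completely simple semigroups. Every subpseudovariety of $\mathbf{DC}$ is strong if and only if $\mathbf C$ consists of groups of bounded exponent.*

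*Proof.* If $\mathbf C$ contains a semigroup that is not a group, it contains all finite left zero semigroups or all finite right zero semigroups. Then $\mathbf{DC}$ contains $\mathbf R$ or $\mathbf L$, and Theorem 4.3 or its dual applies. If $\mathbf C$ consists of groups of unbounded exponent, Theorem 3.3 applies.

Now let $\mathbf C$ consist of groups of bounded exponent, and let $E$ define a subpseudovariety of $\mathbf{DC}$. By Zelmanov's solution of the restricted Burnside problem [13], finite groups with a given exponent and a given number of generators have bounded order. So the finitely generated profinite groups $G_B$ are finite. By Proposition 5.3, each $Q_A(E)$ is countable and hence totally disconnected. Fact 2.4 shows that $E$ is complete. ∎

Although $\mathbf{DAb}$ has subpseudovarieties that are not strong, it is strong itself. To see this, we recall the normal form from [5, Section 4]. Fix a linear order on $A$. An *infinite block* is a pseudoword
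$$(b_1\cdots b_k)^\omega\,b_1^{\omega+g_1}\cdots b_k^{\omega+g_k}$$
with $k\ge1$, letters $b_1<\dots<b_k$ and $g_i\in\hat{\mathbb Z}$. A product of letters and infinite blocks is in *normal form* if

1. no factor adjacent to an infinite block has its alphabet contained in the alphabet of that block, and
2. a letter shared by two adjacent infinite blocks has exponent $\omega$ in the right one.

It is shown in [5] that two pseudowords in normal form which are equal over $\mathbf{DAb}$ are equal.

**Theorem 5.5.** *The pseudovariety $\mathbf{DAb}$ is strong.*

*Proof.* Let $E$ define $\mathbf{DAb}$. The groups $G_B$ are then Abelian. The classes of the infinite blocks with alphabet $B$ form a closed subgroup of $G_B$ containing its generators, so they exhaust $G_B$. By Proposition 5.3, every pseudoword is provably equal to a product of letters and infinite blocks.

If condition 1 fails at a block with alphabet $B$, the product of this block and its neighbour has its class in $G_B$. We replace the two factors by one block. After finitely many such steps, condition 1 holds.

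Next, we go through the product from right to left. Suppose that a block with alphabet $B$ shares the letter $b$ with the block to its left. Its factor $b^{\omega+g}$ commutes with $e_B$ in $Q$, and $G_B$ is Abelian. We may therefore move this factor into the left block, leaving $b^\omega$ behind. This establishes condition 2 without changing any alphabet.

So every pseudoword is provably equal to one in normal form. If $\alpha=\beta$ holds in $\mathbf{DAb}$, the two resulting normal forms are equal over $\mathbf{DAb}$ and thus coincide. Hence $\alpha=\beta$ is provable from $E$. ∎

**Semigroups.** The arguments of this section also apply to $\hat A^+$, if we allow the outer factors $p$ and $r$ and the factors $w_i$ in the first case of Lemma 5.1 to be empty. Thus, Theorems 5.4 and 5.5 hold for pseudovarieties of semigroups as well.
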